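\documentclass{amsart}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Short loops distinguish the Brian\c con--Speder surfaces]
{Short loops distinguish\\ the Brian\c con--Speder surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Birbrair, Fernandes and Neumann proved that the germ of the surface
  $x^5+z^{15}+y^7z+txy^6=0$ with $t\ne0$ is not inner bi-Lipschitz
  homeomorphic to the germ with $t=0$. We give a short proof that uses
  only the weighted scaling and the fundamental group, with no measure
  theory and no resolution of singularities. We also give an
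  independent short proof of their theorem that the surface has a
  separating set exactly when $t\neq0$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{inner distance} between two points of an algebraic set
$X\subset\C^N$ is the infimum of the lengths of the paths joining them
in $X$. Up to bi-Lipschitz homeomorphism, this metric can vary in a
family of germs whose topology is constant. Birbrair, Fernandes and
Neumann \cite{BFN,BFN3} showed this for the surfaces
$$X_t=\{(x,y,z)\in\C^3~|~x^5+z^{15}+y^7z+txy^6=0\}$$
of Brian\c con and Speder \cite{BS}, which form a $\mu$-constant
family near $t=0$. Their result is that \emph{for $t\ne0$ there is no
inner bi-Lipschitz homeomorphism between $(X_0,0)$ and $(X_t,0)$}. We
reprove it here (Theorem \ref{th:main}), for every $t\ne0$ and with no
semialgebraicity assumption on the homeomorphism.

The original proof shows that $X_t$ has a separating set and $X_0$ has
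none. It relies on the pancake decomposition, an isoperimetric
inequality on Lipschitz manifolds, the relation between densities and
tangent cones, a semialgebraic volume bound, and the construction of a
large metrically conical part of $X_0$. The change of geometry can
also be seen on a resolution, using the classification theorem of
Birbrair, Neumann and Pichon \cite{BNP}; compare \cite{NN}.

Our proof asks which points $p$ near the origin lie on a loop of
length $O(|p|^2)$ that cannot be contracted in $X_t\setminus\{0\}$.
Rescaling shows that they are the points where $|z|^2/|y|$ stays away
from zero. A bi-Lipschitz map must therefore respect the region where
$|z|^2/|y|$ is small. This region is connected for $t=0$ and
disconnected for $t\ne0$, and the theorem follows.

Two earlier ideas enter. The first is to produce short essential loops
from the slice $z=1$, and to exclude loops that are too short by
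rescaling them. This comes from \cite{BFN1} (see also \cite{KM}), and
Lemma \ref{le:slice} is a variant of \cite[Lemma 2.1]{BFN1}. The
criterion in \cite{BFN1} compares weights, so it cannot tell $X_0$
from $X_t$. The second is that the \emph{location} of short essential
loops marks out a thin part of a germ. This comes from \cite{BNP}, and
our region plays the role of the thick part of that paper. No result
of these papers is used below.

The proof is complete at the end of Section \ref{sec:BS}. Since
\cite{BFN} also states its result in terms of separating sets, we
prove that statement in Section \ref{sec:sep} by a separate direct
argument.

\section{Fast sequences}\label{sec:fast}

Let $X=X_t$ with $t\in\C$ arbitrary, and put $X^*=X\setminus\{0\}$.
The group $\C^*$ acts on $X$ by
$$s\cdot(x,y,z)=(s^3x,s^2y,sz).$$
We write $|p|$ for the Euclidean norm. A loop in $X^*$ is
\emph{essential} if it is not null-homotopic in $X^*$.

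\begin{definition}
  A sequence $p_n\to0$ in $X^*$ is \emph{fast} if there is a constant
  $C$ such that, for all large $n$, the point $p_n$ lies on an
  essential loop of length at most $C|p_n|^2$.
\end{definition}

\begin{proposition}[Lipschitz invariance of fast sequences]\label{pr:inv}
  An inner bi-Lipschitz homeomorphism of germs
  $F\colon(X_0,0)\to(X_t,0)$ induces a homotopy equivalence between
  $X_0^*$ and $X_t^*$. A sequence $p_n\to 0$ in $X_0^*$ is fast if and
  only if $F(p_n)$ is fast.
\end{proposition}

\begin{proof}
  For $p\in X^*$ the norm $|s\cdot p|$ increases strictly from $0$ to
  $\infty$ with $s\in(0,\infty)$. Hence every inclusion
  $X^*\cap\{|p|<r\}\subset X^*$ is a homotopy equivalence. The
  restrictions of $F$ and $F^{-1}$ to small punctured balls therefore
  define mutually inverse homotopy equivalences. In particular they
  take essential loops near $0$ to essential loops.

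  The path $s\cdot p$, $0\le s\le1$, has length at most $|x|+|y|+|z|$,
  so the inner distance from $0$ to $p$ lies between $|p|$ and
  $\sqrt3\,|p|$. Thus $F$ and $F^{-1}$ change norms of points, as well
  as lengths of loops, by bounded factors.
\end{proof}

\section{Fast sequences in the surfaces $X_t$}\label{sec:crit}

We use two features of the equation $f=x^5+z^{15}+y^7z+txy^6$.
\begin{itemize}
\item[(a)] It is monic in $x$, so the projection $P\colon X\to\C^2$,
  $P(x,y,z)=(y,z)$, is proper with finite fibers. Moreover
  $P^{-1}(0)=\{0\}$.
\item[(b)] At a point of $X^*$ with $z=0$ we have
  $\partial f/\partial z=y^7\ne0$, so $X$ is smooth there.
\end{itemize}
By (a) there is a well-defined $\C^*$-invariant function
$$h=\frac{|z|^2}{|y|}\colon X^*\to[0,\infty].$$

\begin{theorem}\label{th:crit}
  Suppose that $X^*$ is connected and that $\pi_1(X^*)$ is not cyclic.
  Then a sequence $p_n\to0$ in $X^*$ is fast if and only if
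  $\liminf h(p_n)>0$.
\end{theorem}

The loops will come from the affine curve $\Sigma=X\cap\{z=1\}$.

\begin{lemma}\label{le:slice}
  Under these hypotheses, $\Sigma$ is connected and contains an
  essential loop.
\end{lemma}

\begin{proof}
  The action identifies $\C^*\times\Sigma$ with $X\cap\{z\ne0\}$. The
  rest of $X^*$ is a finite union of orbits. By (b) it is a
  submanifold of real codimension $2$ in the smooth part of $X^*$, so
  paths can be pushed off it. Hence $\C^*\times\Sigma$ is connected
  and $\Z\times\pi_1(\Sigma)\to\pi_1(X^*)$ is onto. As the target is
  not cyclic, $\pi_1(\Sigma)$ has nontrivial image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
  Write $p_n=(x_n,y_n,z_n)$.

  Suppose first that $\liminf h(p_n)>0$. For large $n$ we have
  $z_n\ne0$, and the points $q_n=z_n^{-1}\cdot p_n\in\Sigma$ have
  bounded $y$-coordinate. By (a) they lie in a compact subset of
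  $\Sigma$. Such a subset has finite diameter in the inner metric of
  $\Sigma$, because $\Sigma$ is connected and is locally a finite union
  of holomorphic images of discs. Go from $q_n$ to a fixed essential
  loop in $\Sigma$, around it, and back the same way. This gives
  essential loops $\gamma_n\subset\Sigma$ through $q_n$ whose lengths
  are bounded by some $L$. The loop $z_n\cdot\gamma_n$ is essential
  and passes through $p_n$. Since $z$ is constant on $\gamma_n$, its
  length is at most $L|z_n|^2\le L|p_n|^2$ once $|z_n|\le 1$. So $p_n$
  is fast.

  Suppose now that $\liminf h(p_n)=0$, and pass to a subsequence with
  $y_n\neq0$ and $h(p_n)\to0$. Choose $s_n$ with $s_n^2=y_n$. Then
  $$p_n=s_n\cdot(\xi_n,1,\zeta_n),\qquad s_n\to0,\quad\zeta_n\to0,$$
  and $\xi_n$ is bounded by (a). Hence $|p_n|=o(|s_n|)$. Let
  $\gamma_n$ be any loops in $X^*$ through $p_n$ of length
  $O(|p_n|^2)$. Their length is $o(|s_n|^2)$, so along the rescaled
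  loops $s_n^{-1}\cdot\gamma_n$ the coordinates $(y,z)$ tend uniformly
  to $(1,0)$. By (a) and (b) the fiber $P^{-1}(1,0)$ consists of
  finitely many smooth points. Choose disjoint contractible open
  neighborhoods of them in $X^*$. Since $P$ is proper, for large $n$
  the loop $s_n^{-1}\cdot\gamma_n$ lies in their union, and therefore
  in one of them. So $\gamma_n$ is not essential, and $p_n$ is not
  fast.
\end{proof}

\section{The Brian\c con--Speder example}\label{sec:BS}

\begin{theorem}\label{th:main}
  For $t\ne0$ the germs $(X_0,0)$ and $(X_t,0)$ are not bi-Lipschitz
  homeomorphic for the inner metric.
\end{theorem}

We first check the hypotheses of Theorem \ref{th:crit} for $t=0$.

\begin{lemma}\label{le:X0}
  $X_0^*$ is connected and its fundamental group is not cyclic.
\end{lemma}

\begin{proof}
  Here $\Sigma$ is the curve $x^5=-(1+y^7)$. It is a $5$-fold cover of
  the $y$-line, totally ramified over seven points and over $\infty$.
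  Its one-point compactification $\overline\Sigma$ is thus a connected
  closed surface of Euler characteristic $5\cdot2-8\cdot4=-22$, that
  is, of genus $12$. Since $\C^*\cdot\Sigma$ is dense in $X_0^*$, the
  latter is connected.

  The map $p\mapsto z^{-1}\cdot p$ extends continuously to
  $X_0^*\to\overline\Sigma$, because $y/z^2\to\infty$ at the points
  where $z=0$. It is the identity on $\Sigma$, and
  $\pi_1(\Sigma)\to\pi_1(\overline\Sigma)$ is onto. So $\pi_1(X_0^*)$
  maps onto the non-cyclic group $\pi_1(\overline\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  Suppose that $F\colon(X_0,0)\to(X_t,0)$ is an inner bi-Lipschitz
  homeomorphism. By Lemma \ref{le:X0} and Proposition \ref{pr:inv},
  Theorem \ref{th:crit} applies to both surfaces. It shows that $h$
  tends to zero along a sequence converging to the origin exactly when
  no subsequence is fast. Hence, for $p_n\to0$ in $X_0^*$,
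  \begin{equation}\label{eq:h}
    h(p_n)\to0\quad\Longleftrightarrow\quad h(F(p_n))\to0 .
  \end{equation}

  In $X_0$ consider, for $0<\epsilon<1$, the sets
  $$V_\epsilon=\{p\in X_0^*~|~|y|<\epsilon,\ h(p)<\epsilon\},$$
  which shrink to the origin as $\epsilon\to0$. The points of
  $V_\epsilon$ are the $s\cdot(x,1,z)$ with $0<|s|^2<\epsilon$,
  $|z|^2<\epsilon$ and $x^5=-z(1+z^{14})$. These pairs $(x,z)$ form a
  branched cover of a disc, totally ramified over its center. So
  $V_\epsilon$ is connected.

  In $X_t$ consider the function $g=2|x|^4-|t||y|^6$ and its zero set
  $W$, which is $\C^*$-invariant. The only point of $W$ with $y=0$ is
  the origin. Every other point of $W$ is in the orbit of a point
  $(x,1,z)$ with $|x|^4=|t|/2$, and there the equation gives
  $$|z+z^{15}|=|x|\,|x^4+t|\ge(|t|/2)^{5/4}.$$
  So there is a $\delta>0$ such that
  \begin{equation}\label{eq:wall}
    h\ge\delta\quad\text{on }W\setminus\{0\}.
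  \end{equation}

  By the forward implication of \eqref{eq:h} we can fix $\epsilon$ so
  small that $h<\delta$ on $F(V_\epsilon)$. Then $g$ has no zero on the
  connected set $F(V_\epsilon)$. Now choose $\xi$ with $\xi^4=-t$, and
  let
  $$a_n=\tfrac1n\cdot(0,1,0),\qquad b_n=\tfrac1n\cdot(\xi,1,0).$$
  These points of $X_t^*$ tend to $0$ and satisfy $h=0$. By the
  backward implication of \eqref{eq:h} they lie in $F(V_\epsilon)$ for
  large $n$. But $g(a_n)<0<g(b_n)$, a contradiction.
\end{proof}

\begin{remark}
  We did not assume that $X_t$ has an isolated singularity, and for
  some values of $t$ it does not. If $x^5=-7/2$, $y^7=-15$ and
  $t=-7y/(6x)$, then $X_t$ is singular along the orbit of $(x,y,1)$.
\end{remark}

\section{Separating sets}\label{sec:sep}

For $E\subset X$ write $E[r]=E\cap\{|p|\le r\}$, and let $\HH^k$ denote
Hausdorff measure in $\C^3$. Call $E$ \emph{fat} if
$\liminf_{r\to0}r^{-4}\HH^4(E[r])>0$. As in \cite{BFN}, a
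$3$-rectifiable set $Y\subset X$ containing $0$ is a \emph{separating
set} if $\HH^3(Y[r])=o(r^3)$ and, for some small $\epsilon>0$, at least
two components of $X[\epsilon]\setminus Y$ are fat.

\begin{theorem}\label{th:sep}
  The surface $X_t$ has a separating set at $0$ if and only if $t\ne0$.
\end{theorem}

For $t\neq0$ the set $W$ will serve; a similar explicit set is used for
the $A_k$ singularities in \cite{BFN2}. For $t=0$ we use the monodromy
of $P$, as \cite{BFN} does, but we replace the conical structure and
the isoperimetric inequality by the classical device of joining two
points of a cube one coordinate at a time.

Besides the area formula, we need two standard facts
\cite[\S\S1.8, 3.4]{Fe}. A real algebraic set of dimension $k$ is
$k$-rectifiable and has locally finite $\HH^k$-measure. The volume form
of a complex surface in $\C^3$ is the sum of the pull-backs of the
volume forms of the three coordinate planes (Wirtinger). Note also that
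(a) and homogeneity give $|x|\le C(|y|^{3/2}+|z|^3)$ on $X$. Hence, for
small $r$,
\begin{equation}\label{eq:x}
  |P(p)|\le2r\quad\Longrightarrow\quad
  |x|=O(r^{3/2})\ \text{ and }\ |p|\le3r .
\end{equation}

\begin{proof}[Proof for $t\ne0$]
  The real algebraic set $W$ has dimension $3$, since
  $W\setminus\{0\}$ is the union of the orbits through $W\cap\{y=1\}$,
  a real curve that is finite over a circle in the $x$-plane. By
  \eqref{eq:wall} and (a), the set $W'=W\cap\{|z|\le1\}$ is bounded, so
  $\HH^3(W')<\infty$. For $r\le1$ the real linear map
  $p\mapsto r\cdot p$ has singular values $r,r,r^2,r^2,r^3,r^3$, so it
  multiplies $3$-dimensional volumes by at most $r^4$. Since
  $W[r]\subset r\cdot W'$, we get $\HH^3(W[r])=O(r^4)$.

  The roots $0$ and $\xi$ of $x^5+tx$ are simple. So, for small
  $\eta>0$, the curve $X_t\cap\{y=1\}$ contains two graphs $D_-$ and
  $D_+$ over the disc $|z|<\eta$, with $g<0$ on $D_-$ and $g>0$ on
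  $D_+$. Given $\epsilon$, take $\eta$ small enough that the two
  connected sets $\{s\cdot q~|~0<|s|<\eta,\ q\in D_\pm\}$ lie in
  $X[\epsilon]$. They then lie in different components of
  $X[\epsilon]\setminus W$. The image of each under $P$ contains the
  truncated open cone $|z|<|y|<\eta^2$. Since $P$ does not increase
  measure, \eqref{eq:x} shows that both components are fat.
\end{proof}

\begin{proof}[Proof for $t=0$]
  Suppose that $Y$ is a separating set of $X=X_0$, with distinct fat
  components $A$ and $B$. These are measurable, since they are closed
  in $X[\epsilon]\setminus Y$ and $\HH^4(Y)=0$. Let $r<\epsilon/3$ be
  small and let $Q=[-r,r]^4\subset\R^4=\C^2$.

  The projections of $X$ to the $(y,z)$-, $(x,z)$- and $(x,y)$-planes
  have degrees $5$, $7$ and $15$. By \eqref{eq:x} the last two send
  $X[r]$ to sets of volume $O(r^5)$. Wirtinger's formula gives
  $$\HH^4(A[r])\le5\,\HH^4(P(A)\cap Q)+O(r^5),$$
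  and likewise for $B$. So $P(A)$ and $P(B)$ each fill at least a
  fraction $c>0$ of $Q$, with $c$ independent of $r$.

  Put $S=P(Y[3r])$. Let $\phi_i\colon\R^4\to\R^3$, $1\le i\le4$, forget
  the $i$-th real coordinate, and let $\phi_0(y,z)=(y,|z|)$. Call a
  point $w=(y,z)\in Q$ \emph{good} if
  $$0<|z|^2<|y|\qquad\text{and}\qquad
  \phi_i(w)\notin\phi_i(S)\quad\text{for }i=0,\dots,4 .$$
  The first condition fails on a set of volume $O(r^6)$. The maps $P$
  and $\phi_i$ are $1$-Lipschitz, so each $\phi_i(S)$ lies in a Borel
  subset of $\R^3$ of volume $o(r^3)$. By Fubini's theorem (in polar
  coordinates for $\phi_0$), all points of $Q$ outside a set of volume
  $o(r^4)$ are good.

  Choose $u,v\in Q$ independently and uniformly at random. Let $w_i$
  take its first $i$ real coordinates from $v$ and the others from $u$,
  so that $w_0=u$ and $w_4=v$. Each $w_i$ is uniform in $Q$, so all five
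  are good with probability $1-o(1)$. With probability at least $c^2$
  we have $u\in P(A)$ and $v\in P(B)$. For small $r$ we can therefore
  fix $u,v$ for which both events occur.

  Let $K$ be the union of the polygonal path $w_0w_1\cdots w_4$ and the
  circle $\phi_0^{-1}(\phi_0(u))$. The segment $w_{i-1}w_i$ lies in a
  fiber of $\phi_i$, so $K$ misses $S$. As $K$ lies in the ball of
  radius $2r$, \eqref{eq:x} gives
  $P^{-1}(K)\subset X[3r]\setminus Y$. On the circle $y$ is constant
  and $|z|^{14}<|y|^7$, so
  $$x^5=-z\,(y^7+z^{14})$$
  winds exactly once around $0$. The preimage of the circle is
  therefore connected. Every point above the polygonal path can be
  joined to this preimage by choosing the fifth root continuously along
  the path. (Zeros cause no difficulty, since all five roots tend to
  $0$ there.) Thus $P^{-1}(K)$ is a connected subset of
  $X[\epsilon]\setminus Y$ that meets both $A$ and $B$, a
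  contradiction.
\end{proof}

\end{document}
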